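# A bending energy limit for the critical liquid drop model in 3D with kernels of finite moments

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liquid drop models with screened repulsion have a critical coupling, at which the repulsion cancels the surface tension. The energy then reduces to $P-P_\varepsilon$, where $P$ is the perimeter and $P_\varepsilon$ is a nonlocal perimeter of range $\varepsilon$. We prove that in dimension 3, $\varepsilon^{-2}(P-P_\varepsilon)$ Γ-converges in $L^1$ to the relaxation of the bending energy $c\int(H^2+2|A|^2)$. The result holds for every nonnegative radial kernel with finite third moment and unbounded support, including the Yukawa and heat kernels. A statement of this type was known in the plane, for the screened Coulomb kernel.

The proof starts from the slicing of the critical energy introduced by Merlet and Pegon. We show that a mollification of the set has essentially less bending energy than the set has critical energy, except near finitely many points. We then remove these points by surgery. In arbitrary dimension, with a positive residual surface tension, we identify the Γ-limit at every bounded set of class $C^2$.

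**Contents.** 1. Introduction · 2. Preliminaries · 3. Mollification almost decreases the energy · 4. Removal of concentration points in dimension 3 · 5. Identification of the Γ-limit · Appendix A. Additional computations for Section 3

## 1. Introduction

Let $n\ge2$, let $G\ge0$ be a radial kernel on $\mathbb R^n$, and put $G_\varepsilon:=\varepsilon^{-n-1}G(\cdot/\varepsilon)$. The associated nonlocal perimeter is
$$P_{G_\varepsilon}(E):=\iint|\mathbf 1_E(X)-\mathbf 1_E(Y)|\,G_\varepsilon(X-Y)\,dX\,dY .$$
Under the normalization (H2) below, $P_{G_\varepsilon}(E)$ is at most $P(E)$ and tends to $P(E)$ as $\varepsilon\to0$ [4, 12]. The *critical energy* $\mathcal E_{G_\varepsilon}:=P-P_{G_\varepsilon}$ is thus nonnegative and vanishes in the limit. We are interested in its next order. Given $\lambda\ge0$, we set
$$\mathcal F_\varepsilon(E):=\frac{P(E)-(1-\lambda\varepsilon^2)P_{G_\varepsilon}(E)}{\varepsilon^2}=\lambda P(E)+(1-\lambda\varepsilon^2)\frac{\mathcal E_{G_\varepsilon}(E)}{\varepsilon^2}\tag{1.1}$$
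for sets of finite measure and finite perimeter, and $\mathcal F_\varepsilon:=+\infty$ otherwise.

This functional comes from Gamow's liquid drop model. If $G$ is integrable, then
$$P(E)-\gamma P_{G_\varepsilon}(E)=P(E)+2\gamma\iint_{E\times E}G_\varepsilon(X-Y)\,dX\,dY-\frac{2\gamma}{\varepsilon}\|G\|_{L^1}|E| .$$
At fixed volume, this is the energy of a drop with repulsive kernel $2\gamma G_\varepsilon$. Small $\varepsilon$ corresponds to large mass, and (1.1) describes the couplings $\gamma$ within $O(\varepsilon^2)$ below the critical value $1$.

For the unscreened Coulomb kernel, large drops break up, and the minimizers were recently classified in [9]. With screening and a fixed $\gamma<1$, large minimizers exist [19]. They are disks in the plane [16] and balls in every dimension [13]. Further results on existence and on the shape of minimizers, including critical and supercritical couplings, are in [6, 7, 8].

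Less is known about the energy itself at criticality. For kernels whose first moment diverges at the origin, the next-order limit is again nonlocal [14, 18]. For the heat kernel and a fixed regular set, the expansion of the heat content produces a curvature integral [2]. The closest result to ours is due to Muratov, Novaga and Simon [17]. For a screened Coulomb kernel in the plane, they proved that the critical Γ-limit is the relaxation of Euler's elastica energy. To our knowledge the problem has remained open in dimension 3, which is the dimension of the physical model. We settle it here.

Let $k_n$ be the mean of $|\omega\cdot e_n|$ over $\omega\in\mathbb S^{n-1}$, and let $I_j:=\int|X|^jG(X)\,dX$. **Throughout the paper we assume:**

- **(H1)** $G(X)=g(|X|)$ with $g\ge0$ measurable;
- **(H2)** $I_1=1/k_n$ and $I_3<\infty$;
- **(H3)** $\int_{|X|>r}G>0$ for every $r>0$.

For a bounded open set $E$ of class $C^2$, let $A$ be the second fundamental form of $\partial E$ and $H:=\operatorname{tr}A$. Define
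$$q(A):=c_G\,(H^2+2|A|^2),\qquad c_G:=\frac{I_3}{24(n+1)I_1},\qquad \mathcal W(E):=\int_{\partial E}q(A),\qquad \mathcal F:=\lambda P+\mathcal W .$$
The relaxation of $\mathcal F$ is
$$\overline{\mathcal F}(E):=\inf\Big\{\liminf_{k}\mathcal F(F_k):\ F_k\text{ bounded and smooth},\ |F_k\triangle E|\to0\Big\}.$$

**Theorem A (The Γ-limit in dimensions 2 and 3).** *Let $n\in\{2,3\}$ and $\lambda\ge0$, and let $E$ have finite measure.*

1. *If $|E_\varepsilon\triangle E|\to0$, then $\liminf_{\varepsilon\to0}\mathcal F_\varepsilon(E_\varepsilon)\ge\overline{\mathcal F}(E)$.*
2. *There are sets $E_\varepsilon$ with $|E_\varepsilon|=|E|$, $|E_\varepsilon\triangle E|\to0$ and $\mathcal F_\varepsilon(E_\varepsilon)\to\overline{\mathcal F}(E)$.*

In terms of Gamow's model, the Yukawa kernel $G=e^{-|X|}/(4\pi|X|)$ in $\mathbb R^3$ satisfies (H1)–(H3) with $c_G=1/8$. By the Gauss–Bonnet theorem, the limit is the relaxation of the Canham–Helfrich energy
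$$\lambda P(E)+\frac38\int_{\partial E}H^2-\pi\chi(\partial E),$$
where $\chi$ is the Euler characteristic. For the heat kernel $c_G=1/12$, and Theorem A turns the heat content expansion into a Γ-expansion.

At regular sets we can treat all dimensions. The next statement has the form of De Giorgi's conjecture on phase-field approximations of the Willmore energy, proved in dimensions 2 and 3 in [20].

**Theorem B (The Γ-limit at regular sets).** *Let $n\ge2$ and $\lambda>0$, and let $E$ be a bounded open set of class $C^2$. Then $\mathcal F_\varepsilon(E)\to\mathcal F(E)$, and $\liminf\mathcal F_\varepsilon(E_\varepsilon)\ge\mathcal F(E)$ whenever $|E_\varepsilon\triangle E|\to0$.*

The starting point is the idea of Merlet and Pegon [16, Corollary 3.3 and Lemma 3.5]. They write the critical energy as an average over lines of a one-dimensional energy made of nonnegative terms, which measures the failure of the slices to be half-lines. Daneri and Runa [11] use a related slicing to prove the formation of stripes. We rewrite the formula of [16] as a count of the segments that cross the boundary more than once. This yields a nonnegative measure $\mu_E$ of total mass $\mathcal E_G(E)$, defined in (2.3).

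The difficulty in Theorem A is to replace an arbitrary set by a smooth one without increasing the energy. We do this in two stages, both stated at the scale $\varepsilon=1$.

**Theorem 1 (Mollification).** *Let $n\ge2$ and $\eta\in(0,1)$. There are a mollifier $\phi\in C_c^\infty(\mathbb R^n)$ and constants $R\ge1$, $\eta_0>0$, $C>0$ with the following property. Given $E$ of finite measure and finite perimeter, set*
$$u:=\phi*\mathbf 1_E,\qquad\Sigma:=\{u=\tfrac12\},\qquad\mathcal G:=\{X:\mu_E(B_R(X))\le\eta_0\}.$$
*Then $\nabla u\ne0$ on $\Sigma\cap\mathcal G$, and*
$$\int_{\Sigma\cap\mathcal G}q(A)\le(1+\eta)\mathcal E_G(E),\qquad\mathcal H^{n-1}(\Sigma\cap\mathcal G)\le(1+\eta)P(E),\qquad|E\triangle\{u>\tfrac12\}|\le CP(E).\tag{1.2}$$
*Moreover, for all $X\in\Sigma\cap\mathcal G$ and $Z\in\mathbb R^n$,*
$$|A(X)|^2\le C\mu_E(B_R(X)),\qquad\mathcal H^{n-1}(\Sigma\cap\mathcal G\cap B_R(Z))\le C.\tag{1.3}$$

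In the plane, bounded energy forces $\mathcal G=\mathbb R^2$ after rescaling, and Theorem 1 suffices. In dimension 3 the energy is scale invariant. A neck of size $\varepsilon$ then has a cost of order one, which need not agree with that of a smooth neck. Such defects have to be cut out, and the remaining sheets must be closed without crossing each other.

**Theorem 2 (Approximation by smooth sets in 3D).** *Let $n=3$, $\eta\in(0,1)$ and $\Lambda>0$. There is $C=C(G,\eta,\Lambda)$ with the following property. For every $E$ of finite measure and finite perimeter with $\mathcal E_G(E)\le\Lambda$, there is a bounded smooth set $F$ such that*
$$\mathcal W(F)\le(1+\eta)\mathcal E_G(E)+\eta,\qquad P(F)\le(1+\eta)P(E)+C,\qquad|E\triangle F|\le C(P(E)+1).$$

Theorem A follows from Theorems 1 and 2 by scaling. Theorem B follows from the planar case by slicing along 2-planes. For $n\ge4$ the defects need not be isolated, and we do not identify the Γ-limit at nonsmooth sets.

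### Outline of the paper

Section 2 contains the counting formula and its first consequences. Theorem 1 is proved in Section 3, Theorem 2 in Section 4, and Theorems A and B in Section 5. Two one-dimensional computations are deferred to Appendix A.

### Notation

*Points and balls.* We put $m:=n-1$ and write $X=(x,y)\in\mathbb R^m\times\mathbb R$. Open balls are denoted by $B_r$ in $\mathbb R^n$ and by $D_r$ in $\mathbb R^m$. We set $\Pi:=\{y<0\}$.

*Measures.* Integrals over spheres and hypersurfaces are taken with respect to Hausdorff measure. For sets of finite perimeter we refer to [1]. The outer normal is $\nu$, and $P(E;U)$ is the perimeter in $U$.

## 2. Preliminaries

### 2.1. The critical energy counts multiple crossings

For an open segment $S$, let $N_E(S)$ be the total variation of the restriction of $\mathbf 1_E$ to $S$, that is, its number of jumps. Set
$$\Theta_E(S):=2\lfloor N_E(S)/2\rfloor .$$
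Then $\Theta_E(S)$ is nondecreasing in $S$, and $N_E\le1+\Theta_E$.

The quantity $\Theta_E$ is also lower semicontinuous. If $E_j\to E$ in $L^1_{\rm loc}$, then along a subsequence the slices converge in $L^1_{\rm loc}$ on almost every line. On such a line,
$$\Theta_E(S)\le\liminf_j\Theta_{E_j}(S_j)\qquad\text{whenever the segments }S_j\text{ exhaust }S.\tag{2.1}$$
We also use the slicing formula [1, Theorem 3.103]: for $U$ open and convex,
$$\int_{\omega^\perp}N_E\big(U\cap(z+\mathbb R\omega)\big)\,dz=\int_{U\cap\partial^*E}|\omega\cdot\nu|.\tag{2.2}$$

A *needle* is a segment $S=\{Z+\tau\omega:|\tau|<t/2\}$ with midpoint $Z$, direction $\omega\in\mathbb S^{n-1}$ and length $t$. We give needles the measure $dS:=g(t)t^{n-1}\,dt\,d\omega\,dZ$. In terms of the endpoints, this is $G(X-Y)\,dX\,dY$. Define
$$\mu_E(O):=\int_{\{Z\in O\}}\Theta_E(S)\,dS.\tag{2.3}$$

**Proposition 2.1.** *If $E$ has finite measure and finite perimeter, then $\mathcal E_G(E)=\mu_E(\mathbb R^n)$.*

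*Proof.* By (2.2), $\int N_E(S)\,dZ=t\int_{\partial^*E}|\omega\cdot\nu|$. Hence $\int N_E\,dS=k_nI_1P(E)=P(E)$. For almost every needle, $N_E$ is odd if and only if exactly one endpoint lies in $E$. So $N_E-\Theta_E$ integrates to $P_G(E)$. ∎

We record the scaling laws
$$\mathcal E_{G_\varepsilon}(\varepsilon E)=\varepsilon^{n-1}\mathcal E_G(E),\qquad\mathcal W(\varepsilon E)=\varepsilon^{n-3}\mathcal W(E).\tag{2.4}$$

**Corollary 2.2.** *For every $t_0>0$ there is $C=C(G,t_0)$ such that*
$$\varepsilon P(E)\le C\varepsilon\,\mathcal E_{G_\varepsilon}(E)+\frac{2|E|}{k_nt_0}.$$

*Proof.* By scaling, take $\varepsilon=1$. Let $J:=\int_{|X|>t_0}|X|G$, which is positive by (H3). Restricting the previous computation to $t>t_0$ gives $k_nJP(E)\le\mathcal E_G(E)+2|E|J/t_0$. ∎

The form $q$ arises from the identity
$$q(A)=\frac1{12}\int_0^\infty g(t)t^{n+2}\,dt\int_{\mathbb S^{m-1}}A(\theta,\theta)^2\,d\theta.\tag{2.5}$$
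Indeed, the last integral equals $|\mathbb S^{m-1}|(H^2+2|A|^2)/(m(m+2))$, and $k_n=2|\mathbb S^{m-1}|/(m|\mathbb S^{n-1}|)$.

The following expansion is known for particular kernels [2, 17].

**Proposition 2.3.** *If $E$ is bounded and of class $C^2$, then $\varepsilon^{-2}\mathcal E_{G_\varepsilon}(E)$ is bounded for $\varepsilon\in(0,\infty)$ and tends to $\mathcal W(E)$ as $\varepsilon\to0$.*

*Proof.* Let $e(t)$ be the integral of $\Theta_E$ over needles of length $t$ with respect to $d\omega\,dZ$. As above,
$$e(t)=\int_{\mathbb S^{n-1}}\Big(t\int_{\partial E}|\omega\cdot\nu|-|E\triangle(E+t\omega)|\Big)d\omega .$$
This function is Lipschitz and $e(0)=0$. Let $\Pi_X$ be the tangent half-space of $E$ at $X$. By the divergence theorem, for almost every $t$,
$$e'(t)=2\int_{\partial E}\int_{\{\omega:\,X+t\omega\in E\triangle\Pi_X\}}|\omega\cdot\nu(X)|\,d\omega .$$
Write $\omega=\theta\cos\alpha+\nu\sin\alpha$ with $\theta\perp\nu$. Up to a uniform error $o(t)$, the angle $\alpha$ ranges between $0$ and $-tA(\theta,\theta)/2$. Therefore
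$$e(t)=\frac{t^3}{12}\int_{\partial E}\int_{\mathbb S^{m-1}}A(\theta,\theta)^2\,d\theta+o(t^3),$$
and $e(t)\le Ct^3$ for all $t>0$. Since $\mathcal E_{G_\varepsilon}(E)=\varepsilon^{-1}\int g(t)t^{n-1}e(\varepsilon t)\,dt$, dominated convergence and (2.5) conclude. ∎

### 2.2. Sets with few multiple crossings

Define
$$\mathcal D_E(r):=\int_{\mathbb S^{n-1}}\int_{\omega^\perp}\Theta_E\big(B_r\cap(z+\mathbb R\omega)\big)\,dz\,d\omega .$$
Part (ii) below is a familiar rigidity property; compare [10].

**Lemma 2.4.** *Let $r>0$. There are $r^*\ge r$ and $C$, depending only on $n$, $G$ and $r$, such that the following hold.*

*(i) $\mathcal D_E(r)\le C\mu_E(B_{r^*})$ and $P(E;B_r)\le C(1+\mathcal D_E(r))$.*

*(ii) If $\Theta_E$ vanishes on almost every chord of an open convex set $U$, then $E$ agrees almost everywhere in $U$ with $\emptyset$, with $\mathbb R^n$, or with a half-space.*

*(iii) With $\kappa:=|(E\triangle\Pi)\cap B_r|$,*
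$$\int_{(E\triangle\Pi)\cap B_r\cap\{|y|\ge C\kappa\}}|y|\,dX\le C\,\mathcal D_E(r).$$

*Proof.* (i) By (H3), choose $t_1>4r$ with $\int_{4r}^{t_1}g>0$. Fix $t\in(4r,t_1)$ and a chord of $B_r$. The midpoints of the needles of length $t$ containing this chord fill an interval of length at least $2r$ inside $B_{r+t_1}$. This gives the first bound with $r^*=r+t_1$. The second follows from (2.2) and $N_E\le1+\Theta_E$.

(ii) Let $X,Y\in U$ be points of density one for $E$, and let $Z$ lie strictly between them. For every $Z'$ close to $Z$, a positive measure of lines through $Z'$ meet $E$ in positive length on both sides of $Z'$. Almost every chord has at most one jump, so almost every such $Z'$ belongs to $E$. Thus the points of density one form a convex subset of $U$. The same holds for the points of density zero. If both sets are nonempty, a hyperplane separates them.

(iii) By scaling, take $r=1$. Let $X=(x,y)\in E\cap B_1$ with $y>0$. The map
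$$(\tau,p)\mapsto(1-\tau)X+\tau(p,0),\qquad\tau\in(\tfrac12,\tfrac32),\quad p\in D_{1/3},$$
is injective, takes values in $B_1$, and has Jacobian $\tau^my$. The pairs sent into $E\triangle\Pi$ thus have measure at most $2^m\kappa/y$.

Suppose $y\ge C\kappa$. Then for at least half of the points $p$, the set of such $\tau$ has measure less than $1/2$. The line from $X$ through $(p,0)$ then meets $E^c$ for $\tau\in(\frac12,1)$ and $E$ for $\tau\in(1,\frac32)$, both in positive length. The directions of these lines have measure at least $cy$, because $d\omega=y\,|X-(p,0)|^{-n}dp$.

For almost every $(X,\omega)$, the point $X$ is a Lebesgue point of the slice, so these chords have at least two jumps. Integrating in $X$ gives the estimate above the plane. The part below the plane is symmetric. ∎

## 3. Mollification almost decreases the energy

### 3.1. Choice of the mollifier and flatness

Fix $\eta\in(0,1)$. Choose $T$, and then $M\ge\max(1,T)$, such that
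$$\int_0^\infty g(t)t^{n+2}dt\le(1+\eta)\int_0^Tg(t)t^{n+2}dt,\qquad C_nT^2\le\eta^2M^2,\tag{3.1}$$
where $C_n$ is the constant of Lemma A.2.

Let $\phi_1\in C_c^\infty(B_1)$ be a fixed radially nonincreasing probability density. Set
$$\phi:=M^{-n}\phi_1(\cdot/M),\qquad a:=\int_{\mathbb R^m}\phi(x,0)\,dx,\qquad w:=\phi/a,\qquad\psi:=w(\cdot,0).$$
Then $\psi$ is a probability density on $\mathbb R^m$, and the integral of $w$ over any hyperplane is at most $1$. With the notation of Lemma 2.4, let $R_0:=(4M)^*$ and $R:=(6R_0)^*$. Define the weight
$$\widetilde w:=w+\eta M^{-m}\mathbf 1_{B_{2M}}+\eta R_0^{-m}\mathbf 1_{B_{R_0}} .$$

**Lemma 3.1.** *Let $E_j$ be sets such that $u_j:=\phi*\mathbf 1_{E_j}$ satisfies $u_j(0)=\frac12$, and assume $\mu_{E_j}(B_R)\to0$. Then $\nabla u_j(0)\ne0$ for large $j$. Rotate $E_j$ so that $\nabla u_j(0)$ is a negative multiple of $e_n$. Then $E_j\to\Pi$ in $L^1(B_{6R_0})$ and $|\nabla u_j(0)|\to a$. In $B_{4R_0}$, the sets $\{u_j=\frac12\}$ are smooth graphs converging to $\{y=0\}$ in $C^1$.*

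*Proof.* By Lemma 2.4(i), every subsequence has a further subsequence converging in $L^1(B_{6R_0})$. By (2.1), Fatou's lemma and Lemma 2.4(ii), the limit is empty, full, or a half-space. The functions $u_j$ converge smoothly in $B_{5R_0}$.

The function $\phi*\mathbf 1_\Pi$ depends only on $y$, is nonincreasing, and has value $\frac12$ and derivative $-a$ at $y=0$. The condition $u_j(0)=\frac12$ therefore forces the limit to be a half-space with $0$ on its boundary. The remaining claims follow from the implicit function theorem. ∎

### 3.2. Proof of Theorem 1

The main estimate is pointwise. We prove it in Section 3.3.

**Proposition 3.2.** *There is $\eta_0>0$ such that, if $X\in\Sigma$ and $\mu_E(B_R(X))\le\eta_0$, then $\nabla u(X)\neq0$ and*
$$q(A(X))\le(1+\eta)^3\int\widetilde w(Z-X)\,d\mu_E(Z).\tag{3.2}$$

*Proof of Theorem 1.* We decrease $\eta_0$ using Lemma 3.1 and the lower semicontinuity of the perimeter. We may then assume two things for every $X\in\Sigma\cap\mathcal G$. First, $\Sigma\cap B_{2R_0}(X)$ is a graph as close to a hyperplane in $C^1$ as we wish. Second,
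$$\int_{\partial^*E}w(Z-X)\,d\mathcal H^m(Z)\ge1-\eta.\tag{3.3}$$

Let $Z\in\mathbb R^n$. If $B_{R_0}(Z)$ contains a point $X_0\in\Sigma\cap\mathcal G$, then it is contained in $B_{2R_0}(X_0)$. Hence, with $C=C(n)$,
$$\int_{\Sigma\cap\mathcal G}\widetilde w(Z-X)\,d\mathcal H^m(X)\le1+C\eta\qquad\text{for every }Z.\tag{3.4}$$
Integrate (3.2) and (3.3) over $\Sigma\cap\mathcal G$ and apply Fubini's theorem. After renaming $\eta$, this gives the first two bounds in (1.2). The third follows from
$$|E\triangle\{u>\tfrac12\}|\le2\|u-\mathbf 1_E\|_{L^1}\le2MP(E).$$
Finally, (1.3) follows from (3.2), and from (3.4) by covering $B_R(Z)$ with balls of radius $R_0$. ∎

### 3.3. Proof of Proposition 3.2

We use a vertical blow-up, in the spirit of De Giorgi's regularity theory. Suppose that the statement fails. Then there are sets $E_j$ as in Lemma 3.1, rotated as there, such that the second fundamental forms $A_j$ of $\{u_j=\frac12\}$ at $0$ satisfy
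$$\delta_j^2:=q(A_j)>(1+\eta)^3\int\widetilde w\,d\mu_{E_j}.\tag{3.5}$$
By Lemma 2.4(i) and the last term in $\widetilde w$, we have $\mathcal D_{E_j}(4M)\le C\delta_j^2$. Put
$$\kappa_j:=|(E_j\triangle\Pi)\cap B_{4M}|,\qquad\sigma_j:=\max(\kappa_j,\delta_j).$$
The smooth convergence of $u_j$ gives $\delta_j\to0$, so $\sigma_j\to0$. We may assume that $\delta_j/\sigma_j\to\delta\in[0,1]$.

*Step 1. Compactness after stretching.* Let $F_j$ and $U_j$ be the images of $E_j$ and $B_{4M}$ under $(x,y)\mapsto(x,y/\sigma_j)$. The sets $U_j$ exhaust $U:=D_{4M}\times\mathbb R$.

Consider a line $\tau\mapsto(z+\tau\theta,h+p\tau)$ in the stretched space, with $\theta\in\mathbb S^{m-1}$. It comes from a line of direction $\omega=(\theta\cos\alpha,\sin\alpha)$, where $\tan\alpha=\sigma_jp$. The measure on directions and midpoints becomes
$$d\omega\,dZ=\sigma_j^2\cos^{m+1}\!\alpha\;d\theta\,dp\,dz\,dh.\tag{3.6}$$
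The measure on lines has the same form, with $z\in\theta^\perp$ and one more factor $\cos\alpha$. Thus, for each fixed $p_0$ and large $j$,
$$\int_{\{|p|\le p_0\}}\Theta_{F_j}(U_j\cap\text{line})\,d\theta\,dp\,dz\,dh\le C\,\delta_j^2/\sigma_j^2.\tag{3.7}$$
By (2.2) and $N\le1+\Theta$, the perimeters of the $F_j$ are locally bounded in $U$. Along a subsequence, $F_j\to F$ in $L^1_{\rm loc}(U)$.

Lemma 2.4(iii) gives
$$\int_{(F_j\triangle\Pi)\cap U_j\cap\{|y|\ge C\}}|y|\le C.$$
So no mass escapes vertically, and
$$\mathbf 1_{(F_j\triangle\Pi)\cap U_j}\to\mathbf 1_{(F\triangle\Pi)\cap U}\quad\text{in }L^1(\mathbb R^n),\qquad|(F\triangle\Pi)\cap U|=\lim_j\kappa_j/\sigma_j.\tag{3.8}$$

*Step 2. The limit is a subgraph.* By averaging, choose $\omega_j$ with $\omega_j\cdot e_n\ge\frac12$ such that the integral of $\Theta_{E_j}$ over the chords of $B_{4M}$ parallel to $\omega_j$ is $O(\sigma_j^2)$. After stretching, these chords lie on the lines $y\mapsto(x+\sigma_jyv_j,y)$, with $|v_j|\le2$.

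The shears making these lines vertical converge to the identity, so the sheared sets still converge to $F$. By (2.1), almost every vertical slice of $F$ has at most one jump. Together with (3.8), this shows that $F=\{y<f(x)\}$ in $U$ for some $f\in L^1(D_{4M})$.

*Step 3. Linearization of the curvature.* Let $\partial^\beta$ be a horizontal derivative of order at most two. Since $\phi*\mathbf 1_\Pi=\frac12$ on $\{y=0\}$, (3.8) gives
$$\frac{\partial^\beta(u_j-\frac12)(0)}{\sigma_j}=\int\partial^\beta\phi(-x,-\sigma_jy)\,(\mathbf 1_{F_j}-\mathbf 1_\Pi)\,dx\,dy\longrightarrow a\,\partial^\beta(\psi*f)(0).$$
The left side vanishes for $|\beta|\le1$. Also $A_j=-D_x^2u_j(0)/|\nabla u_j(0)|$. Therefore
$$\psi*f(0)=0,\qquad\nabla(\psi*f)(0)=0,\qquad q\big(D^2(\psi*f)(0)\big)=\delta^2.\tag{3.9}$$

*Step 4. We have $\delta>0$.* Assume $\delta=0$. By (3.7), (2.1) and Lemma 2.4(ii), $f$ is affine. Since $\psi$ is even, $\psi*f=f$ near $0$, and (3.9) gives $f=0$. But $\delta=0$ means that $\kappa_j=\sigma_j$ for large $j$, so $\|f\|_{L^1}=1$ by (3.8). This is impossible.

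*Step 5. Lower bound for the energy.* Let $V_{t,\theta}(z)$ be the quantity $V$ of Lemma A.1 for the function $\tau\mapsto f(z+\tau\theta)$ on $(-t/2,t/2)$. Restrict the integral in (3.5) to needles with $t\le T$ and $z\in D_{2M}$, and change variables by (3.6).

For fixed $(t,\theta,z,h,p)$, the stretched needles have horizontal length $t\cos\alpha$, which increases to $t$. They exhaust a segment in $U$. By (2.1), Fatou's lemma and Lemma A.1,
$$\liminf_j\frac1{\sigma_j^2}\int\widetilde w\,d\mu_{E_j}\ge\int_0^Tg(t)t^{n-1}\int_{\mathbb S^{m-1}}\int_{D_{2M}}(\psi+\eta M^{-m})\,V_{t,\theta}\,dz\,d\theta\,dt .$$
By Lemma A.2, (3.1), (2.5) and (3.9), the right side is at least $(1+\eta)^{-2}\delta^2$. By (3.5), the left side is at most $(1+\eta)^{-3}\delta^2$. Since $\delta>0$, this is a contradiction. ∎

## 4. Removal of concentration points in dimension 3

### 4.1. Closing the sheets

The surgery takes place in a shell where the bending energy is small compared with the inverse logarithm of the curvature bound. This forces the surface to consist of graphs, which can be closed in an order-preserving way. Step 1 below combines Langer's graph radius argument [15] with a logarithmic estimate of Brezis–Gallouët type [5].

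**Lemma 4.1.** *For every $L\ge1$ there are $K\ge100$ and $\delta_0>0$ with the following property. Let $\rho\ge K$ and $\delta\le\delta_0$. Let $F\subset\mathbb R^3$ be an open set which is smooth in the shell $\{1/K<|X|<K\}$. Assume that the part $\Sigma$ of $\partial F$ in this shell satisfies*
$$\mathcal H^2(\Sigma\cap B_{20})\le L,\qquad\sup_\Sigma|A|^2\le\delta\rho^2,\qquad\int_\Sigma|A|^2\le\frac{\delta}{\log\rho}.$$
*Then $F$ can be modified in a compact subset of $B_{20}$ so that it becomes smooth in $B_{20}$. The new part of its boundary has area at most $CL$ and satisfies $\int|A|^2\le C\delta$, where $C$ is universal.*

*Proof. Step 1. Large flat graphs.* Let $X\in\Sigma$ with $2/K\le|X|\le K/2$. Suppose that the sheet through $X$ is the graph of a function $f$, with $|\nabla f|\le1$, over a tangent disk of radius $r\le|X|/4$. This graph stays in $B_{|X|/2}(X)$, hence in the shell.

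On the disk, the difference between $\nabla f(x)$ and its mean is at most $C\int|D^2f(z)|\,|x-z|^{-1}dz$. Splitting this integral at $|x-z|=1/\rho$ gives
$$\operatorname{osc}\nabla f\le C\rho^{-1}\|D^2f\|_{L^\infty}+C\sqrt{\log(K\rho)}\,\|D^2f\|_{L^2}\le C\sqrt\delta .$$
Since $\nabla f$ vanishes at the center, the slope stays below $\frac12$ when $\delta$ is small. By continuation, the graph extends to $r=|X|/4$, with slope at most $C\sqrt\delta$.

*Step 2. A common direction.* Let $\vartheta:=1/(100L)$. We claim that, if $K$ is large and $\delta_0$ is small, any two tangent planes of $\Sigma$ at points of $\{\frac12\le|X|\le20\}$ make an angle at most $\vartheta$.

Otherwise, along a sequence with $K\to\infty$ and $\delta\to0$, two such planes converge to nonparallel affine planes $\Xi$ and $\Xi'$. Pick $Y\in\Xi\cap\Xi'$ with $Y\ne0$. Join the two limit points to $Y$ by paths in $\Xi\setminus\{0\}$ and $\Xi'\setminus\{0\}$.

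Chaining finitely many graphs from Step 1 along these paths, we find two pieces of the surface that converge in $C^1$ to disks of $\Xi$ and $\Xi'$ centered at $Y$. These pieces eventually cross transversally, which contradicts embeddedness.

After a rotation, all these tangent planes thus have slope at most $2\vartheta$ over $\{y=0\}$.

*Step 3. Ordered sheets.* Every point of $\Sigma\cap(\overline D_9\times[1,2])$ lies on a graph over the whole of $\overline D_9$, whose height oscillates by at most $36\vartheta$. By the area bound there are at most $L$ such graphs. So some disk $\overline D_9\times\{y_+\}$ with $y_+\in(1,2)$ misses $\Sigma$. In the same way we find $y_-\in(-2,-1)$.

Let $\Omega:=D_9\setminus\overline D_1$. The vertical projection of $\Sigma\cap(\Omega\times(y_-,y_+))$ onto $\Omega$ is a proper local diffeomorphism, hence a finite covering. Ordering each fiber by height shows that the covering is trivial. This part of $\Sigma$ therefore consists of graphs $f_1<\dots<f_J$ over $\Omega$, with $J\le L$ and slope at most $2\vartheta$.

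*Step 4. An order-preserving extension.* Let $\langle\cdot\rangle$ denote the mean over $\{7<|z|<8\}$, and let $b:=\langle z_1^2\rangle\ge49/2$. Define the affine functions
$$\ell_i(x):=\Big\langle\Big(1+\frac{x\cdot z}{b}\Big)f_i(z)\Big\rangle .$$
For $|x|\le3$, the kernel $1+x\cdot z/b$ is positive and has mean one. Hence
$$y_-<\ell_1<\dots<\ell_J<y_+\qquad\text{on }\overline D_3.$$
The map $f_i\mapsto\ell_i$ fixes affine functions. Poincaré's inequality therefore gives $\|f_i-\ell_i\|_{H^2(\Omega)}\le C\|D^2f_i\|_{L^2(\Omega)}$.

Let $\xi:D_9\to[0,1]$ be smooth, equal to $0$ on $D_2$ and to $1$ outside $D_3$. The functions $\widetilde f_i:=\xi f_i+(1-\xi)\ell_i$ are smooth on $D_9$, strictly ordered, and take values in $(y_-,y_+)$. Moreover,
$$\sum_i\int_{D_9}|D^2\widetilde f_i|^2\le C\sum_i\int_\Omega|D^2f_i|^2\le C\delta .$$
In $D_9\times(y_-,y_+)$, replace $F$ by the union of alternate layers between these graphs, chosen to agree with $F$ for $|x|>3$. The top and bottom faces miss both $\Sigma$ and the new graphs, so the resulting set is smooth. The curvature bound follows from the last display. Each new graph has area at most $C$. ∎

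### 4.2. Proof of Theorem 2

Apply Theorem 1 and write $\mu:=\mu_E$. The set $\{u\ge\frac12\}$ is compact, because $|E|<\infty$.

*Step 1. Finitely many bad points.* Choose a maximal family $X_1,\dots,X_N$ of points outside $\mathcal G$ with mutual distances at least $2R$. The balls $B_R(X_i)$ are disjoint, so $N\le\Lambda/\eta_0$. The balls $B_{2R}(X_i)$ cover the complement of $\mathcal G$. If $N=0$, the set $F:=\{u>\frac12\}$ works, so assume $N\ge1$.

*Step 2. An area bound.* We use the monotonicity argument of L. Simon [21]. Let $d$ be the distance to $\{X_1,\dots,X_N\}$ and $\zeta:=\min\{1,(d-2R)_+/R\}$. The surface $\Sigma$ is smooth near the support of $\zeta$.

Fix $r\ge1$ and a center, which we take as the origin. The field $v(X):=X/\max(|X|,r)^2$ satisfies $|v|\le1$ and
$$\operatorname{div}_\Sigma v\ge(v\cdot\nu)^2+r^{-2}\mathbf 1_{B_r}.$$
Apply the tangential divergence theorem to $\zeta^2v$, and use $|H\,v\cdot\nu|\le\frac14H^2+(v\cdot\nu)^2$. By (1.2) and (1.3),
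$$r^{-2}\int_{\Sigma\cap B_r}\zeta^2\le\frac14\int_{\Sigma\cap\mathcal G}H^2+2\int_{\Sigma\cap\mathcal G}|\nabla\zeta|\le\frac L{400},\tag{4.1}$$
for some $L=L(G,\eta,\Lambda)\ge1$. Let $K$ and $\delta_0$ be given by Lemma 4.1 for this $L$.

*Step 3. Choice of the shells.* Let $\delta'\in(0,\eta_0)$ be fixed later. Set $\rho_k:=R(4K)^{2k}$ for $k\ge1$, and
$$\mathcal A_{i,k}:=\{\rho_k/(4K)<|X-X_i|<4K\rho_k\}.$$
For fixed $i$ these shells are disjoint, so $\sum_k\sum_i\mu(\mathcal A_{i,k})\le\Lambda^2/\eta_0$. On the other hand, $\sum_k1/\log\rho_k=\infty$. Hence there is an index $k$, bounded in terms of $G,\eta,\Lambda,\delta'$, such that $\rho:=\rho_k$ satisfies
$$\sum_i\mu(\mathcal A_{i,k})\le\frac{\delta'}{\log\rho}.\tag{4.2}$$

If $\rho/(2K)\le|X-X_i|\le2K\rho$, then $B_R(X)\subset\mathcal A_{i,k}$, and so $X\in\mathcal G$. In particular, two centers $X_i$, $X_{i'}$ are either closer than $\rho/(2K)$ or farther apart than $2K\rho$. This splits the centers into clusters. Keep one center in each cluster. Every point outside $\mathcal G$ then lies within $\rho/(2K)$ of a retained center.

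*Step 4. Surgery.* Around a retained center, rescale $\{u>\frac12\}$ by the factor $1/\rho$. The rescaled set is smooth in $\{1/K<|X|<K\}$. The function $\zeta$ equals $1$ on the corresponding shell, so (4.1) with $r=20\rho$ gives the area bound of Lemma 4.1.

By (1.3), Fubini's theorem and (4.2), the rescaled surface satisfies
$$\sup|A|^2\le C\delta'\rho^2,\qquad\int|A|^2\le\frac{C\delta'}{\log\rho}.$$
For small $\delta'$, Lemma 4.1 applies. The balls $B_{20\rho}$ around the retained centers are disjoint, so we can perform all the modifications at once. This produces a bounded smooth set $F$.

The unchanged part of $\partial F$ lies in $\Sigma\cap\mathcal G$. The new part has bending energy at most $CN\delta'$, which is at most $\eta$ once $\delta'$ is small. Its area is at most $CNL\rho^2$, and the modified volume is at most $CN\rho^3$. Together with (1.2), this proves the theorem. ∎

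## 5. Identification of the Γ-limit

### 5.1. Proof of Theorem A

*Step 1. Lower bound.* Pass to a subsequence along which $\mathcal F_\varepsilon(E_\varepsilon)$ converges to the lower limit, which we may assume finite. Then $\varepsilon^{-2}\mathcal E_{G_\varepsilon}(E_\varepsilon)\le\Lambda$ for some $\Lambda$. Corollary 2.2, with $t_0$ arbitrarily large, gives $\varepsilon P(E_\varepsilon)\to0$. By (2.4),
$$\mathcal E_G(E_\varepsilon/\varepsilon)\le\Lambda\varepsilon^{3-n}.$$

Fix $\eta\in(0,1)$. If $n=3$, apply Theorem 2 to $E_\varepsilon/\varepsilon$. If $n=2$, apply Theorem 1; for small $\varepsilon$ we have $\mathcal G=\mathbb R^2$, so $\{u>\frac12\}$ is bounded and smooth. Scaling back, we obtain in both cases bounded smooth sets $F_\varepsilon$ with
$$|F_\varepsilon\triangle E_\varepsilon|\le C\big(\varepsilon P(E_\varepsilon)+\varepsilon^3\big)\to0$$
and
$$\mathcal F(F_\varepsilon)\le(1+\eta)\big(\lambda P(E_\varepsilon)+\varepsilon^{-2}\mathcal E_{G_\varepsilon}(E_\varepsilon)\big)+\eta+C\lambda\varepsilon^2 .$$
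Therefore $\overline{\mathcal F}(E)\le(1+\eta)\lim\mathcal F_\varepsilon(E_\varepsilon)+\eta$. Let $\eta\to0$.

*Step 2. Recovery sequences.* If $|E|=0$, take $E_\varepsilon=\emptyset$. If $\overline{\mathcal F}(E)=\infty$, take $E_\varepsilon=E$ and use Step 1. Otherwise choose bounded smooth sets $F_k\to E$ with $\mathcal F(F_k)\to\overline{\mathcal F}(E)$. After dilations by factors tending to $1$, we have $|F_k|=|E|$. Proposition 2.3 gives $\mathcal F_\varepsilon(F_k)\to\mathcal F(F_k)$ for each $k$, and a diagonal argument concludes. ∎

### 5.2. Proof of Theorem B

The convergence $\mathcal F_\varepsilon(E)\to\mathcal F(E)$ is Proposition 2.3. For the lower bound we use the following theorem of Bellettini, Dal Maso and Paolini [3]: among bounded planar open sets of class $C^2$, the functional $\int_{\partial E}(1+H^2)$ is lower semicontinuous for $L^1$ convergence. After a dilation, this gives $\overline{\mathcal F}\ge\mathcal F$ on such sets when $\lambda>0$. With Theorem A, it settles the case $n=2$. Assume now $n\ge3$.

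*Step 1. Slicing by planes.* Consider the planar kernel with profile
$$\widehat g(t):=\frac{|\mathbb S^{n-1}|k_n}{|\mathbb S^1|k_2}\,t^{n-2}g(t).$$
It satisfies (H1)–(H3) in dimension 2. We mark the corresponding planar functionals with a hat.

By (2.2) and Proposition 2.1, the perimeter and the critical energy are integrals over lines. Up to a common constant factor, the integrands are the same for $g$ in $\mathbb R^n$ and for $\widehat g$ in $\mathbb R^2$. Hence the invariant measure $d\Xi$ on affine 2-planes can be normalized so that, for every set $F$ of finite measure and finite perimeter,
$$P(F)=\int\widehat P(F\cap\Xi)\,d\Xi,\qquad\mathcal E_{G_\varepsilon}(F)=\int\widehat{\mathcal E}_\varepsilon(F\cap\Xi)\,d\Xi.\tag{5.1}$$

Take a subsequence realizing the lower limit and satisfying $\sum|E_\varepsilon\triangle E|<\infty$. For almost every $\Xi$, the slices $E_\varepsilon\cap\Xi$ converge to $E\cap\Xi$ in $L^1$. By Sard's theorem, almost every $\Xi$ is also transversal to $\partial E$. Fatou's lemma and the planar case give
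$$\liminf\mathcal F_\varepsilon(E_\varepsilon)\ge\lambda P(E)+\int\widehat{\mathcal W}(E\cap\Xi)\,d\Xi.\tag{5.2}$$

*Step 2. The last integral equals $\mathcal W(E)$.* Let $\nu_\Xi$ be the projection of $\nu$ on the direction of $\Xi$, and let $\tau$ be a unit tangent to $\partial E\cap\Xi$. By Meusnier's formula, this curve has curvature $A(\tau,\tau)/|\nu_\Xi|$.

By the coarea formula, the last integral in (5.2) is a constant times the integral over $\partial E$ of the mean of $A(\tau,\tau)^2/|\nu_\Xi|$ over the directions of $\Xi$. This mean is invariant under rotations fixing $\nu$. So it is a multiple of $\int_{\mathbb S^{m-1}}A(\theta,\theta)^2d\theta$. By (2.5),
$$\int\widehat{\mathcal W}(E\cap\Xi)\,d\Xi=c\,\mathcal W(E),$$
with $c\in(0,\infty]$ independent of $E$.

To find $c$, take $E=B_1$. A plane at distance $s<1$ from the origin cuts a disk of radius $r=\sqrt{1-s^2}$. By Proposition 2.3 and scaling, $\varepsilon^{-2}\widehat{\mathcal E}_\varepsilon$ of this disk is at most $C/r$, which is integrable in $\Xi$. Dominated convergence in (5.1) gives $c=1$. ∎

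## Appendix A. Additional computations for Section 3

The first lemma computes the number of multiple crossings of a graph.

**Lemma A.1.** *Let $f$ be integrable near the closure of $I:=(-t/2,t/2)$, with Lebesgue points at both ends. Let $\bar p:=(f(t/2)-f(-t/2))/t$. Set $V:=\int_I|f'-\bar p|^2$ if $f$ is absolutely continuous on $I$, and $V:=+\infty$ otherwise. Let $N(h,p)$ be the number of jumps in $I$ of the indicator function of $\{\tau:f(\tau)>h+p\tau\}$. Then*
$$\iint2\lfloor N(h,p)/2\rfloor\,dh\,dp=V .$$

*Proof.* Fix $p$. By the coarea formula, $\int N\,dh=|Df-p|(I)$. For almost every $h$ with $N$ finite, $N$ is odd exactly when $h$ lies between the end values of $f(\tau)-p\tau$. This is an interval of length $t|\bar p-p|$. Thus the left side is infinite unless $f\in BV(I)$. In that case,
$$\int2\lfloor N/2\rfloor\,dh=|Df-p|(I)-t|\bar p-p|=\begin{cases}2(Df-p)^+(I)&\text{if }p>\bar p,\\ 2(Df-p)^-(I)&\text{if }p<\bar p.\end{cases}$$
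If $Df$ has a singular part, the integral in $p$ diverges. Otherwise it equals $\int_I(f'-\bar p)_+^2+\int_I(f'-\bar p)_-^2=V$. ∎

The second lemma bounds the mollified Hessian with an almost sharp constant. We keep the notation $\psi$ and $V_{t,\theta}$ of Section 3.

**Lemma A.2.** *There is a constant $C_n$ such that, for $f\in L^1(D_{4M})$, $\theta\in\mathbb S^{m-1}$, $0<t\le M$ and $\eta\in(0,1)$,*
$$\frac{t^3}{12}\big(\partial_\theta^2(\psi*f)(0)\big)^2\le(1+\eta)\int\psi\,V_{t,\theta}\,dz+\frac{C_nt^2}{\eta M^2}\,M^{-m}\int_{D_{2M}}V_{t,\theta}\,dz .$$

*Proof.* Write $V:=V_{t,\theta}$ and assume that $\int_{D_{2M}}V<\infty$. On almost every line parallel to $\theta$, the function $f$ is then absolutely continuous near the chord of $D_{3M/2}$, with a square integrable derivative $v:=\partial_\theta f$.

Let $\beta(\tau):=6t^{-3}(t^2/4-\tau^2)_+$, a probability density. Let $\bar v$ be the convolution of $v$ with $\beta$ along these lines. Then
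$$\partial_\theta\bar v(z)=\frac{12}{t^3}\int_{-t/2}^{t/2}\tau\,v(z+\tau\theta)\,d\tau .$$
We may subtract from $v$ its mean on the segment. The Cauchy–Schwarz inequality then gives $|\partial_\theta\bar v|^2\le12V/t^3$.

Next,
$$V(z)=\frac1{2t}\iint_{(-t/2,t/2)^2}|v(z+\tau\theta)-v(z+\tau'\theta)|^2\,d\tau\,d\tau' .$$
Two points of a line at distance less than $t/2$ lie in a common segment of length $t$ for a set of midpoints of length at least $t/2$. Since $\beta\le C/t$, it follows that
$$\int_{D_M}|v-\bar v|^2\le\frac Ct\int_{D_{2M}}V .$$

Integrating by parts on each line,
$$\partial_\theta^2(\psi*f)(0)=\int\psi\,\partial_\theta\bar v-\int\partial_\theta\psi\,(v-\bar v).$$
We have $\int\psi=1$ and $\|\nabla\psi\|_{L^2}^2\le CM^{-m-2}$. Hence
$$\Big(\frac{t^3}{12}\Big)^{1/2}\big|\partial_\theta^2(\psi*f)(0)\big|\le\Big(\int\psi V\Big)^{1/2}+\frac{Ct}{M}\Big(M^{-m}\int_{D_{2M}}V\Big)^{1/2}.$$
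Squaring and using Young's inequality proves the lemma. ∎
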